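\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hP}{\widehat{\mathcal{P}}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}

\begin{document}

\title[Geometric types characterize Anosov flows up to surgeries]{A short proof that geometric types characterize Anosov flows up to surgeries}
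\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Iakovoglou: the geometric type of a Markovian family determines a transitive Anosov flow on a closed orientable $3$-manifold, up to Dehn-Goodman-Fried surgeries on the boundary periodic orbits. When two families have the same geometric type, their rectangles are identified by canonical charts. These charts fit together around every non-periodic point, because their holonomy there fixes a non-periodic point and is therefore trivial. A developing map then replaces the homotopies of rectangle paths on which the original proof rests.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting}
There are two classical ways to encode a transitive Anosov flow on a closed $3$-manifold $M$.
\begin{enumerate}
\item By a Markov partition \cite{Ratner}. The way its rectangles cross each other is recorded by a finite object, the \emph{geometric type}. Geometric types were used by Bonatti and Langevin \cite{BL} to classify Smale diffeomorphisms of surfaces, and by Cruz Diaz \cite{Cruz} for pseudo-Anosov homeomorphisms.
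\item By the action of $\pi_1(M)$ on the \emph{bifoliated plane}, the orbit space of the lifted flow \cite{Barbot,Fenley}. Barbot \cite{Barbot} proved that this action determines the flow up to orbital equivalence.
\end{enumerate}
Iakovoglou \cite{Ia1} combined the two by introducing \emph{Markovian families}, which are analogues of Markov partitions inside the bifoliated plane. His main theorem states that the geometric type of such a family determines the flow up to surgeries on finitely many specified orbits. He later extended it to pseudo-Anosov flows by adapting the same techniques \cite{Ia2}. More recently, B\'eguin and Iakovoglou \cite{BI} constructed flows and Markov partitions from group actions that preserve such families. Our purpose is to give a short proof of the theorem of \cite{Ia1}.

\subsection{Markovian families and geometric types}
All $3$-manifolds in this paper are closed, connected and orientable, unless they are obtained by removing orbits. The invariant foliations need not be orientable.

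A Markovian family is an invariant collection of rectangles in the bifoliated plane, finite up to the action of $\pi_1(M)$, whose members cross each other in the Markov fashion and cover every germ of quadrant (Definition \ref{d.family}). A periodic point of the plane is a \emph{boundary periodic point} if it lies in the interior of no rectangle of the family. The corresponding orbits in $M$ are the \emph{boundary periodic orbits}. We prove the two following results of \cite{Ia1}, under their original names. The first one gives a meaning to the second, which is the main theorem.

\begin{thmA}
Every Markovian family of a transitive Anosov flow determines canonically a finite equivalence class of geometric types.
\end{thmA}

\begin{thmB}
Let $\Phi_1,\Phi_2$ be transitive Anosov flows on the $3$-manifolds $M_1,M_2$, and let $\cR_1,\cR_2$ be Markovian families in their bifoliated planes $\cP_1,\cP_2$. Suppose that $\cR_1$ and $\cR_2$ have the same class of geometric types. Then $\Phi_1$ is orbitally equivalent to a flow obtained from $\Phi_2$ by Dehn-Goodman-Fried surgeries on the finitely many boundary periodic orbits of $\cR_2$.
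\end{thmB}

The geometric type allows one to copy a path of rectangles from one plane to the other, and the difficulty is to show that suitable closed paths remain closed. In \cite{Ia1} this is done in a branched cover of the plane. Rectangle paths are represented by polygonal curves, three kinds of homotopies are defined, and every closed path is contracted by a long induction on the tangencies of the curves. We argue locally instead.
\begin{enumerate}
\item The geometric type gives coordinates on every rectangle, hence canonical \emph{charts} from rectangles of $\cR_1$ to rectangles of $\cR_2$. A chart can be continued to any overlapping rectangle, and it preserves periodicity.
\item Continue a chart once around a non-periodic point $x$. It comes back composed with an element of $\pi_1(M_2)$ that fixes the image of $x$. This image is not periodic, so the element is trivial.
\item The plane $\cP_1$, with its boundary periodic points removed, is thus locally modelled on $\cP_2$. The developing map identifies the universal covers of the two punctured planes, and the surgeries can be read at the punctures.
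\end{enumerate}
The second step is the new point. With it, no analysis of curves, crossing rectangles or boundary arc points is needed, and the branched cover need not be constructed.

Several ideas come from \cite{Ia1}: lifting the rectangles equivariantly to the universal cover of $M$, the pigeonhole argument on their sides, turning around a point through four rectangles, passing to the universal cover of the punctured plane, and matching the meridians in order to apply Barbot's theorem. The coordinates of the first step are a form of the classical symbolic coding \cite{AW}. Developing maps are due to Ehresmann; see \cite[\S 3.4]{Thurston}. No result of \cite{Ia1,Ia2,BI} is used. The facts on Anosov flows that we quote are collected in Section \ref{s.prelim}, and the original proof relies on them as well.

\subsection{Structure of the paper}
Section \ref{s.prelim} recalls the bifoliated plane and the surgeries. In Section \ref{s.families} we order the rectangles of a Markovian family and prove Theorem A. Section \ref{s.boundary} describes the boundary periodic points. In Section \ref{s.charts} we construct the charts and glue them. Section \ref{s.punctured} builds the developing map, and Section \ref{s.proof} concludes the proof of Theorem B.

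\section{Preliminaries}\label{s.prelim}

\subsection{The bifoliated plane}
Let $\Phi$ be an Anosov flow on $M$, let $\tPhi$ be its lift to the universal cover $\tM$, and let $G=\pi_1(M)$. Denote by $\pi\colon\tM\to\cP$ the projection to the orbit space of $\tPhi$. The following facts are standard \cite{Barbot,Fenley}; see also \cite{BM}.
\begin{enumerate}[(P1)]
\item $\cP$ is a plane, and $\tM\cong\cP\times\RR$ with $\tPhi$ acting by translation. The weak foliations project to transverse line foliations $\cF^s,\cF^u$, and a leaf of $\cF^s$ meets a leaf of $\cF^u$ at most once. The map $\pi$ sends each strong stable (resp. unstable) leaf homeomorphically onto a leaf of $\cF^s$ (resp. $\cF^u$).
\item $G$ is torsion-free and not cyclic. It preserves $\cF^s$, $\cF^u$ and the orientation of $\cP$.
\item A point of $\cP$ is \emph{periodic} if it corresponds to a periodic orbit of $\Phi$. Its stabilizer is then infinite cyclic, and all other stabilizers are trivial. A leaf contains at most one periodic point. Finitely many periodic orbits give a closed discrete subset of $\cP$.
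\end{enumerate}
In particular, \emph{an element of $G$ that fixes two points of a leaf is trivial}.

\begin{theorem}[Barbot, {\cite[Theorem 3.4]{Barbot}}]\label{t.barbot}
Two Anosov flows on closed $3$-manifolds are orbitally equivalent if there is a homeomorphism between their bifoliated planes that sends $\cF^s$ to $\cF^s$ and $\cF^u$ to $\cF^u$, and is equivariant for some isomorphism of the fundamental groups.
\end{theorem}

\subsection{Dehn-Goodman-Fried surgery}\label{ss.surgery}
Let $V$ be a tubular neighbourhood of a periodic orbit $\gamma$. The group $\pi_1(V-\gamma)\cong\ZZ^2$ contains two primitive classes, defined up to sign. One is the meridian $m$. The other is the class $\ell$ of the core of a component of $W^s_{\rm loc}(\gamma)-\gamma$, where $W^s_{\rm loc}(\gamma)$ is the local weak stable manifold. If $\gamma$ has positive eigenvalues, $(m,\ell)$ is a basis. Otherwise $\ell=2\ell'-m$ for some basis $(m,\ell')$.

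A Dehn-Goodman-Fried surgery blows up $\gamma$ into a torus, and collapses this torus along curves of class $m+k\ell$. Here $k$ is any integer in the first case and any even integer in the second. In both cases, the classes allowed are exactly the primitive classes of the form $\pm(m+k\ell)$. We call them \emph{surgery classes}.

\begin{theorem}[Fried \cite{Fried}, Goodman \cite{Goodman}, Shannon \cite{Shannon}]\label{t.surgery}
Choose a surgery class for each of finitely many periodic orbits of a transitive Anosov flow. The surgeries along these classes produce a flow which is, up to orbital equivalence, a transitive Anosov flow. The complements of the chosen orbits before and after surgery are identified by a homeomorphism that preserves the oriented orbits and each weak foliation. The chosen classes are the new meridians.
\end{theorem}

\section{Markovian families of rectangles}\label{s.families}
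In this section we show that the rectangles containing a given germ of quadrant form a bi-infinite chain, and we deduce Theorem A. We keep the notation of Section \ref{s.prelim}.

\subsection{The rectangles containing a sector}
A \emph{rectangle} is the image of an embedding $[0,1]^2\to\cP$ that sends horizontal segments into stable leaves and vertical segments into unstable leaves. The images of the sets $[0,1]\times[a,b]$ (resp. $[a,b]\times[0,1]$) with $a<b$ are its \emph{horizontal} (resp. \emph{vertical}) subrectangles. They are \emph{non-trivial} if $[a,b]\neq[0,1]$. For a point $x$ of a rectangle $R$ we put
\[R^s(x)=R\cap\cF^s(x),\qquad R^u(x)=R\cap\cF^u(x).\]
These are segments, by (P1). Two rectangles \emph{overlap} if their interiors meet.

A \emph{sector} at $x\in\cP$ is the germ at $x$ of one of the four closed quadrants bounded by $\cF^s(x)$ and $\cF^u(x)$. Two sectors are \emph{adjacent} if they share a germ of half-leaf. A \emph{box} around $x$ is a rectangle with $x$ in its interior. The leaves of $x$ cut a box into four \emph{quarters}, and every sector at an interior point of the box is contained in one of the quarters.

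\begin{defi}[\cite{Ia1}]\label{d.family}
A \emph{Markovian family} is a $G$-invariant set $\cR$ of rectangles with the following properties.
\begin{enumerate}[(M1)]
\item $\cR$ consists of finitely many $G$-orbits.
\item If two distinct rectangles of $\cR$ overlap, their intersection is a non-trivial horizontal subrectangle of one and a non-trivial vertical subrectangle of the other.
\item Every sector is contained in a rectangle of $\cR$.
\end{enumerate}
\end{defi}

Fix such a family. \emph{The group $G$ acts freely on $\cR$.} Indeed, if $gR=R$, then $g^2$ fixes the four corners of $R$. So $g^2=1$, and hence $g=1$.

For distinct overlapping $R,S\in\cR$, write $R\prec S$ if $R\cap S$ is horizontal in $R$ and vertical in $S$. In that case, for every $x\in R\cap S$,
\begin{equation}\label{e.order}
R^s(x)\subsetneq S^s(x)\quad\text{and}\quad S^u(x)\subsetneq R^u(x).
\end{equation}
By (M2), comparing these segments at one point decides whether $R\prec S$ or $S\prec R$.

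\begin{lemm}\label{l.between}
If $R\prec S\prec T$, then $R\prec T$ and $R\cap T\subset S$.
\end{lemm}
\begin{proof}
Inside $S$, the vertical subrectangle $R\cap S$ and the horizontal subrectangle $S\cap T$ have a common interior point $x$. So $R$ and $T$ overlap, and $R\prec T$ by \eqref{e.order}. The rectangle $R\cap T$ is spanned by $R^s(x)$ and $T^u(x)$, and both segments lie in $S$.
\end{proof}

The set $\cR(q)$ of rectangles of $\cR$ containing a sector $q$ is therefore totally ordered by $\prec$.

\begin{prop}\label{p.chain}
Let $q$ be a sector at $x$. Then $\cR(q)$ is a bi-infinite chain $\cdots\prec R_{-1}\prec R_0\prec R_1\prec\cdots$. Moreover $R_k^u(x)$ shrinks to $x$ as $k\to+\infty$, and $R_k^s(x)$ shrinks to $x$ as $k\to-\infty$.
\end{prop}
\begin{proof}
Since $G$ acts freely on $\cR$, we can choose continuous sections $\sigma_R\colon R\to\tM$ of $\pi$ with $\sigma_{gR}\circ g=g\circ\sigma_R$. Fix $z\in\pi^{-1}(x)$. For $R\in\cR(q)$, define $t_R$ by $\sigma_R(x)=\tPhi^{t_R}(z)$.

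\step{A bounded interval contains $t_R$ for only finitely many $R$.}
This holds because the sets $\sigma_R(R)$ are translates of finitely many compact sets, and $G$ acts properly on $\tM$.

\step{The $t_R$ are unbounded above and below.}
Let $w\in\tM$. By (M3), there is a box around $\pi(w)$ each quarter of which lies in a rectangle of $\cR$. Let $U$ be a compact neighbourhood of $w$ projecting into the interior of this box. For $w'\in U$, every sector at $\pi(w')$ lies in one of these four rectangles $R$, and the flow time from $w'$ to $\sigma_R(\pi(w'))$ is bounded independently of $w'$. The translates of finitely many such $U$ cover $\tM$, so one bound $L$ works at all points. Taking $w'=\tPhi^t(z)$, we find that every interval $[t-L,t+L]$ contains some $t_R$.

\step{The segment $R^u(x)$ shrinks to $x$ as $t_R\to+\infty$.}
Lift a Riemannian metric from $M$, and let $W_D(w)$ be the strong unstable arc of radius $D$ centred at $w$. Given $R\in\cR$ and $y\in R$, we have
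\[R^u(y)\subset\pi\big(W_D(\sigma_R(y))\big)\]
as soon as both endpoints of the right-hand segment lie outside $R$. This holds for large $D$ by (P1), and it is an open condition on $y$. By compactness and (M1), the inclusion holds with one $D$ for all $R$ and $y$. Flowing backwards for the time $t_R>0$ gives
\[R^u(x)\subset\pi\big(W_{C\lambda^{t_R}D}(z)\big),\]
where $C>0$ and $\lambda<1$ are the hyperbolicity constants. Symmetrically, $R^s(x)$ shrinks to $x$ as $t_R\to-\infty$.

\step{Conclusion.}
Fix $R\in\cR(q)$. By the last step and \eqref{e.order}, we have $R\prec S$ when $t_S$ is large and $S\prec R$ when $-t_S$ is large. By the first two steps, the order on $\cR(q)$ then has finite intervals and no extremal element, so it is that of $\ZZ$. Also $t_{R_k}\to\pm\infty$ as $k\to\pm\infty$, which gives the last assertion.
\end{proof}

\begin{defi}
We say that $S$ is a \emph{successor} of $R$, and $R$ a \emph{predecessor} of $S$, if $R\prec S$ and no $T\in\cR$ satisfies $R\prec T\prec S$.
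\end{defi}

By \eqref{e.order} and Lemma \ref{l.between}, this means that $R\cap S$ is maximal among the sets $R\cap T$ with $R\prec T$, which is the definition given in \cite{Ia1}. The same holds for predecessors.

\begin{coro}\label{c.successors}
\begin{enumerate}
\item If $R\prec T$, there is a sequence $R=S_0,\dots,S_k=T$ in which each rectangle is a successor of the previous one. All of them contain $R\cap T$.
\item A rectangle $R\in\cR$ has finitely many successors, at least two. They subdivide $R$ into horizontal subrectangles with disjoint interiors. Likewise, its predecessors subdivide it into finitely many vertical subrectangles, at least two.
\end{enumerate}
\end{coro}
\begin{proof}
By Lemma \ref{l.between}, a rectangle between two members of $\cR(q)$ contains their intersection, and so belongs to $\cR(q)$. Hence, within $\cR(q)$, the successor of a rectangle is the next term of the chain. Taking $q\subset R\cap T$ gives (1).

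It also follows that each sector contained in $R$ lies in exactly one successor of $R$. The successors thus cut out subrectangles with disjoint interiors, and each point of $R$ has a neighbourhood in $R$ covered by finitely many of them. By compactness they are finite in number. There are at least two because they are non-trivial. Predecessors are treated in the same way.
\end{proof}

\subsection{The geometric type of a Markovian family}

\begin{defi}[\cite{Ia1}]\label{d.type}
A \emph{geometric type} consists of positive integers $n$, $h_1,\dots,h_n$, $v_1,\dots,v_n$, a bijection
\[\phi\colon\mathcal H=\{(i,k): 1\le k\le h_i\}\longrightarrow\mathcal V=\{(j,l): 1\le l\le v_j\},\]
where $1\le i,j\le n$, and a map $u\colon\mathcal H\to\{\pm1\}$.

Two geometric types are \emph{equivalent} if one is obtained from the other by renumbering $1,\dots,n$ and applying the following operation. Choose signs $\epsilon_i,\epsilon_i'$ whose product $\epsilon_i\epsilon_i'$ does not depend on $i$. Reverse the order of the elements $(i,\cdot)$ of $\mathcal H$ if $\epsilon_i=-1$, and that of the elements $(i,\cdot)$ of $\mathcal V$ if $\epsilon_i'=-1$. Multiply $u(i,k)$ by $\epsilon_i\epsilon_j$, where $\phi(i,k)=(j,l)$.
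\end{defi}

A \emph{frame} of a rectangle is a pair of orientations, one of its stable and one of its unstable direction. A \emph{marking} of $\cR$ consists of
\begin{itemize}
\item a numbering $1,\dots,n$ of the $G$-orbits, the number of the orbit of $R$ being the \emph{index} of $R$;
\item a $G$-invariant choice of frames, all inducing the same orientation of $\cP$.
\end{itemize}
To get a marking, orient $\cF^s$ and $\cF^u$, use these orientations on one rectangle of each orbit, and transport them by $G$. This works because $G$ acts freely on $\cR$ and preserves the orientation of $\cP$. These are the markings used in \cite{Ia1}.

\begin{proof}[Proof of Theorem A]
Fix a marking. Let $h_i$ and $v_i$ be the numbers of successors and predecessors of a rectangle of index $i$. Using the frame of the rectangle, number its successors from bottom to top and its predecessors from left to right.

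Let $R$ have index $i$ and let $S$ be its $k$-th successor. If $S$ has index $j$ and $R$ is its $l$-th predecessor, put $\phi(i,k)=(j,l)$. The frames of $R$ and $S$ either agree or are opposite in both directions; put $u(i,k)=+1$ or $-1$ accordingly. By $G$-invariance, these data depend only on $(i,k)$. The symmetric construction with predecessors gives the inverse of $\phi$. We have obtained a geometric type.

Every other marking arises by renumbering the orbits and, in the rectangles of index $i$, multiplying the unstable and stable orientations by signs $\epsilon_i$ and $\epsilon_i'$. The only constraint is that $\epsilon_i\epsilon_i'$ be constant. The effect on the geometric type is exactly the operation of Definition \ref{d.type}. So the types of the finitely many markings of $\cR$ form one full equivalence class.
\end{proof}

In particular, \emph{two families with the same class of geometric types can be marked so that their geometric types are equal}.

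\section{Boundary periodic points}\label{s.boundary}
Let $\Gamma\subset\cP$ be the set of boundary periodic points of $\cR$. We need two facts about the position of a point in the rectangles that contain it.

\begin{lemm}\label{l.boundary}
A periodic point $x$ of a rectangle $R\in\cR$ belongs to $\Gamma$ if and only if $x\in\partial R$. The set $\Gamma$ consists of finitely many $G$-orbits.
\end{lemm}
\begin{proof}
We must show that if $x$ is interior to some $S\in\cR$, then it is interior to $R$. Let $q\subset R$ be a sector at $x$, and let $g$ be the square of a generator of the stabilizer of $x$. Then $g$ fixes $q$. It acts on the chain $\cR(q)$ preserving the order and without fixed points, hence as a non-trivial translation. So $g^aS\prec R\prec g^bS$ for some $a,b\in\ZZ$. By Lemma \ref{l.between}, $R$ contains $g^aS\cap g^bS$, which is a neighbourhood of $x$.

Every point of $\Gamma$ lies on a side of a rectangle of $\cR$. A side contains at most one periodic point, and there are finitely many sides up to the action of $G$.
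\end{proof}

\begin{lemm}\label{l.adjacent}
If $x$ is not periodic, any two adjacent sectors at $x$ are contained in a common rectangle of $\cR$.
\end{lemm}
\begin{proof}
Let $q,q'$ be sectors at $x$ that share a germ of unstable half-leaf; the stable case is symmetric. Suppose that no rectangle $R_k$ of the chain $\cR(q)$ contains $q'$. Then $I_k=R_k^u(x)$ is a side of $R_k$ for every $k$.

There are finitely many sides up to the action of $G$. So for arbitrarily large $k$ there are $k'>k$ and $g\in G$ with $g(I_k)=I_{k'}\subsetneq I_k$. This element $g$ is non-trivial and has a fixed point in $I_k$. The leaf $\cF^u(x)$ contains at most one periodic point, so this point lies in every $I_k$. By Proposition \ref{p.chain} it is $x$, a contradiction.
\end{proof}

\section{Charts between bifoliated planes}\label{s.charts}
In this section we show that the geometric type determines the plane locally, away from the boundary periodic points.

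\subsection{Coordinates on the rectangles}
Fix a marking of $\cR$. If $\phi(i,k)=(j,l)$, let
\[B_{i,k}\colon[0,1]\times\Big[\tfrac{k-1}{h_i},\tfrac{k}{h_i}\Big]\longrightarrow\Big[\tfrac{l-1}{v_j},\tfrac{l}{v_j}\Big]\times[0,1]\]
be the affine bijection with linear part $u(i,k)\operatorname{diag}(1/v_j,h_i)$. These maps depend only on the geometric type.

\begin{prop}\label{p.coordinates}
There are homeomorphisms $c_R\colon R\to[0,1]^2$, for $R\in\cR$, sending stable segments to horizontal segments and unstable segments to vertical segments, such that:
\begin{enumerate}
\item $c_{gR}\circ g=c_R$ for all $g\in G$;
\item if $R$ has index $i$ and $S$ is its $k$-th successor, then $c_R(R\cap S)$ is the domain of $B_{i,k}$, and $c_S=B_{i,k}\circ c_R$ on $R\cap S$.
\end{enumerate}
\end{prop}
\begin{proof}
We construct the vertical coordinate $\eta_R$. Let $\beta_{i,k}$ be the affine bijection from $[0,1]$ to $[\frac{k-1}{h_i},\frac{k}{h_i}]$ whose slope has sign $u(i,k)$. Consider a sequence $R=S_0,\dots,S_r$ in which $S_{a-1}$ has index $i_a$ and $S_a$ is its $k_a$-th successor. Associate with it
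\[\text{the strip } R\cap S_r\quad\text{and the interval }\beta_{i_1,k_1}\circ\dots\circ\beta_{i_r,k_r}([0,1]).\]
The composite map is increasing exactly when the frames of $R$ and $S_r$ agree. By Corollary \ref{c.successors} and induction on $r$, the strips of length-$r$ sequences subdivide $R$, the intervals subdivide $[0,1]$, and the correspondence between them respects the vertical order and the refinement from $r$ to $r+1$.

The endpoints of the intervals are dense in $[0,1]$, because all $h_i\geq2$. The stable sides of the strips are dense in $R$, by Proposition \ref{p.chain}. An increasing bijection between dense subsets of two segments extends uniquely to a homeomorphism. We thus get a unique continuous function $\eta_R\colon R\to[0,1]$ that is constant on stable segments, strictly increasing on unstable segments, and sends each strip onto its interval.

By construction $\eta_{gR}\circ g=\eta_R$. The equality $\eta_R=\beta_{i,k}\circ\eta_S$ holds on the stable sides of the strips in $R\cap S$, hence on all of $R\cap S$. The same construction with predecessors gives a horizontal coordinate $\xi_R$, and we set $c_R=(\xi_R,\eta_R)$.
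\end{proof}

\subsection{Continuation of charts}
From now on $\Phi_1,\Phi_2,\cR_1,\cR_2$ are as in Theorem B, and the two families are marked so that their geometric types are equal. We write $G_a=\pi_1(M_a)$, and $\Gamma_a\subset\cP_a$ for the set of boundary periodic points. The letters $a,b$ range over $\{1,2\}$ and may be equal.

\begin{defi}
A \emph{chart} from $\cP_a$ to $\cP_b$ is a map $c_{R'}^{-1}\circ c_R\colon R\to R'$, where $R\in\cR_a$ and $R'\in\cR_b$ have the same index.
\end{defi}

Charts preserve both foliations, and inverses and composites of charts are charts. By Proposition \ref{p.coordinates}(1), if $f$ is one chart from $R$ to $\cP_b$, then the charts from $R$ to $\cP_b$ are exactly the maps $g\circ f$ with $g\in G_b$.

\begin{lemm}\label{l.continuation}
Let $f\colon R\to R'$ be a chart, and let $S\in\cR_a$ overlap $R$. There is a chart $S\to S'$ that agrees with $f$ on $R\cap S$, with $S'\ne R'$ if $S\neq R$. We call it the \emph{continuation} of $f$ to $S$.
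\end{lemm}
\begin{proof}
If $S$ is the $k$-th successor of $R$, let $S'$ be the $k$-th successor of $R'$. It has the same index as $S$, and by Proposition \ref{p.coordinates}(2) we have, on $R\cap S$,
\[c_{S'}^{-1}\circ c_S=c_{S'}^{-1}\circ B_{i,k}\circ c_R=c_{R'}^{-1}\circ c_R.\]
The case of a predecessor is symmetric. In general, iterate along the sequence of Corollary \ref{c.successors}(1), all of whose terms contain $R\cap S$. If $S\neq R$, this gives $R'\prec S'$ or $S'\prec R'$.
\end{proof}

\begin{lemm}\label{l.periodic}
Let $f\colon R\to R'$ be a chart and let $x\in R$. Then $x$ is periodic if and only if $f(x)$ is periodic, and $x\in\Gamma_a$ if and only if $f(x)\in\Gamma_b$.
\end{lemm}
\begin{proof}
Let $x$ be periodic, and choose $g\neq1$ in $G_a$ fixing every sector at $x$. Then $gR$ overlaps $R$ and differs from it. The continuation of $f$ to $gR$ has image $g'R'$ for some $g'\neq1$ in $G_b$, so it equals $g'\circ f\circ g^{-1}$. It agrees with $f$ at $x$, which gives $g'f(x)=f(x)$. Hence $f(x)$ is periodic. The converse follows by considering $f^{-1}$. The last assertion follows from Lemma \ref{l.boundary}, since $f(\partial R)=\partial R'$.
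\end{proof}

\subsection{Gluing the charts}

\begin{defi}
Let $U\subset\cP_a$ be open. A continuous map $F\colon U\to\cP_b$ is \emph{admissible} if, on each sector $q$ at a point of $U$, it agrees with a chart defined on a rectangle containing $q$.
\end{defi}

By Lemma \ref{l.continuation}, that rectangle may be taken to be any member of $\cR_a(q)$. Since charts send sectors to sectors, composites of admissible maps are admissible. Elements of $G_a$ are admissible. An admissible map sends stable and unstable segments into leaves of the same kind and, by Lemma \ref{l.periodic}, it sends $U-\Gamma_a$ into $\cP_b-\Gamma_b$.

\begin{lemm}\label{l.unique}
If $U$ is connected and $F,F'\colon U\to\cP_b$ are admissible, then $F'=g\circ F$ for a unique $g\in G_b$.
\end{lemm}
\begin{proof}
On each sector $q$, both maps are given by charts on the same rectangle, so $F'=g_q\circ F$ on $q$ for some $g_q\in G_b$. An element of $G_b$ is determined by its restriction to a segment of a leaf. Hence $g_q$ is unique, and it is the same for adjacent sectors. Thus $F'=g_x\circ F$ near each $x\in U$, and $g_x$ is locally constant.
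\end{proof}

The next proposition is the main step of the proof.

\begin{prop}\label{p.gluing}
Every point $x\in\cP_a-\Gamma_a$ has an open neighbourhood that carries an admissible map to $\cP_b$.
\end{prop}
\begin{proof}
If $x$ is periodic, it is interior to a rectangle of $\cR_a$, and any chart on this rectangle will do. Suppose that $x$ is not periodic. Let $q_1,\dots,q_4$ be its sectors in cyclic order, with indices modulo $4$. By Lemma \ref{l.adjacent}, there is $T_j\in\cR_a$ containing $q_j$ and $q_{j+1}$. Consecutive rectangles $T_j$ overlap.

Choose a chart $f_1$ from $T_1$ to $\cP_b$. Continue it successively to charts $f_2,f_3,f_4$ on $T_2,T_3,T_4$, and then to a chart $f_5$ on $T_1$. We have $f_5=g\circ f_1$ for some $g\in G_b$. All five charts take the same value at $x$, so $g$ fixes $f_1(x)$. This point is not periodic, by Lemma \ref{l.periodic}. Therefore $g=1$ and $f_5=f_1$.

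Take a box around $x$ whose quarters satisfy $Q_j\subset T_{j-1}\cap T_j$. Then $f_{j-1}=f_j$ on $Q_j$ for all $j$ modulo $4$. The maps $f_j|_{Q_j\cup Q_{j+1}}$ therefore define a continuous map on the box. It is admissible in the interior, where every sector lies in a quarter.
\end{proof}

\section{The punctured bifoliated plane}\label{s.punctured}
We now pass from local to global maps on the universal covers of the punctured planes. We first describe these covers near the punctures.

\subsection{Cusps and surgery classes}\label{ss.cusps}
Consider any Anosov flow and a finite set of its periodic orbits. Let $N\subset M$ be their complement and $\Gamma\subset\cP$ the corresponding set of points. Put $\cP^*=\cP-\Gamma$, and let $\hP$ be the universal cover of $\cP^*$, with the lifted foliations.

The preimage of $N$ in $\tM$ is $\cP^*\times\RR$. So the universal cover of $N$ is $\widetilde N=\hP\times\RR$, and $\hP$ is the orbit space of the flow lifted to $\widetilde N$. The group $\hG=\pi_1(N)$ acts on $\hP$, and each element acts as a lift of its image in $G$. The kernel $K$ of $\hG\to G$ is the deck group of $\hP\to\cP^*$, and it is normally generated by the meridians. Hence $\hG$ is the group of all lifts to $\hP$ of elements of $G$, and
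\begin{equation}\label{e.quotient}
\cP^*=\hP/K,\qquad G=\hG/K.
\end{equation}

Let $p\in\Gamma$ and let $B$ be a small box around $p$. A loop around $p$ has infinite order in $\pi_1(\cP^*)$. So each component of the preimage of $B-p$ in $\hP$ is tiled by a bi-infinite sequence $(Q_k)_{k\in\ZZ}$ of lifts of the four punctured quarters. Two tiles share a half-leaf exactly when they are consecutive. We regard the tiles as germs, by letting $B$ shrink, and call such a sequence a \emph{cusp}.

Let $\gamma$ be the orbit corresponding to $p$, let $V$ be a tubular neighbourhood of $\gamma$, and let $\widetilde V\subset\tM$ be its lift around $\pi^{-1}(p)$. A section of $\pi$ over a small box $B$ gives a homotopy equivalence $B-p\to\widetilde V-\pi^{-1}(p)$. So the cusps over $\gamma$ correspond equivariantly to the components of the preimage of $V-\gamma$ in $\widetilde N$. In particular they form one $\hG$-orbit, and the stabilizer $A_c$ of such a cusp $c$ is a conjugate of $\pi_1(V-\gamma)\cong\ZZ^2$. This last group injects into $\hG$, because the meridian has infinite order in $K$ and $\gamma$ has infinite order in $G$.

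We denote by $m_c\in A_c$ the meridian, defined up to sign. The elements $m_c$, as $c$ ranges over all cusps, generate $K$.

\begin{lemm}\label{l.slopes}
The group $A_c$ acts on the tiles of $c$ by translations. The meridian $m_c$ translates them by $\pm4$, and every primitive element of $A_c$ that translates them by $\pm4$ is a surgery class.
\end{lemm}
\begin{proof}
The group $A_c$ preserves the adjacency of tiles and the orientation of $\hP$. It thus acts by translations, through a homomorphism $\tau\colon A_c\to\ZZ$. The meridian turns once around $p$, so we can choose its sign to have $\tau(m_c)=4$.

The class $\ell$ of Section \ref{ss.surgery} is represented by a loop in a component of $W^s_{\rm loc}(\gamma)-\gamma$. It therefore preserves one of the half-leaves separating consecutive tiles, and $\tau(\ell)=0$. Since $\ell$ is primitive and $\tau\neq0$, we get $\ker\tau=\ZZ\ell$. An element translating by $\pm4$ is thus of the form $\pm(m_c+k\ell)$.
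\end{proof}

\subsection{The developing map}
Apply this construction to $\Phi_a$ and $\Gamma_a$, which is possible by Lemma \ref{l.boundary}. Call a continuous map $\hP_a\to\hP_b$ \emph{admissible} if it is locally a lift of an admissible map. Composites of such maps are again admissible.

\emph{The admissible maps $\hP_a\to\hP_a$ are exactly the elements of $\hG_a$.} Indeed, compare such a map locally with the identity, using Lemma \ref{l.unique}. It locally covers an element of $G_a$, and this element is locally constant, hence constant.

\begin{prop}\label{p.developing}
There is a homeomorphism $H\colon\hP_1\to\hP_2$ such that:
\begin{enumerate}
\item $H$ preserves the stable foliation and the unstable foliation;
\item $\alpha(g)=H\circ g\circ H^{-1}$ defines an isomorphism $\alpha\colon\hG_1\to\hG_2$;
\item $H$ induces a bijection between the tiles of the cusps of $\hP_1$ and those of $\hP_2$, and this bijection preserves adjacency.
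\end{enumerate}
\end{prop}
\begin{proof}
By Proposition \ref{p.gluing}, each point of $\cP_1^*$ has a connected open neighbourhood $U\subset\cP_1^*$ with an admissible map $F\colon U\to\cP_2^*$. By Lemma \ref{l.unique}, every admissible germ at a point of $U$ is the germ of $g\circ F$ for a unique $g\in G_2$. The admissible germs therefore form a covering space of $\cP_1^*$.

As $\hP_1$ is simply connected, the projection $\hP_1\to\cP_1^*$ lifts to this covering space. Evaluating the germs gives a continuous map $\hP_1\to\cP_2^*$, the developing map. It lifts to an admissible map $H\colon\hP_1\to\hP_2$. In the same way we obtain an admissible map $H'\colon\hP_2\to\hP_1$.

The composites $H'\circ H$ and $H\circ H'$ are admissible, so they belong to $\hG_1$ and $\hG_2$. Hence $H$ is a homeomorphism, and its inverse $(H'\circ H)^{-1}\circ H'$ is admissible. This gives (1). It also gives (2), since conjugation by $H$ or $H^{-1}$ preserves admissibility.

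For (3), consider a tile over $p\in\Gamma_1$. Represent it by a lift $\widehat Q$ of $Q-p$, where the quarter $Q$ is small enough to lie in some $R\in\cR_1$. By Lemma \ref{l.unique}, $H$ covers a single chart $f\colon R\to R'$ on the interior of $\widehat Q$, and hence on $\widehat Q$ by continuity. We have $f(p)\in\Gamma_2$ by Lemma \ref{l.periodic}, so $H(\widehat Q)$ is a tile over $f(p)$. Tiles sharing a germ of half-leaf are sent to tiles sharing a germ of half-leaf. The same argument applies to $H^{-1}$.
\end{proof}

\section{Proof of Theorem B}\label{s.proof}
Let $H$ and $\alpha$ be given by Proposition \ref{p.developing}. We perform surgeries on $\Phi_2$ so that $\alpha$ sends meridians to meridians, and then apply Barbot's theorem.

\step{The surgeries.}
By Proposition \ref{p.developing}(3), $H$ induces a bijection $c\mapsto H(c)$ between the cusps, which preserves or reverses the order of the tiles in each cusp. We have $\alpha(A_c)=A_{H(c)}$. So $\alpha(m_c)$ is a primitive element of $A_{H(c)}$ that translates the tiles by $\pm4$. By Lemma \ref{l.slopes}, it is a surgery class.

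Replacing $c$ by $gc$ conjugates this class by $\alpha(g)$, up to sign. We have therefore selected one surgery class for each boundary periodic orbit of $\cR_2$. Let $\Phi_3$ be the Anosov flow obtained from $\Phi_2$ by these surgeries, and apply Section \ref{ss.cusps} to $\Phi_3$ and the surgered orbits. Theorem \ref{t.surgery} identifies $N_3$ with $N_2$, together with the orbits and the foliations. Hence $\hP_3=\hP_2$ and $\hG_3=\hG_2$. The group $K_3$ is generated by the new meridians $\alpha(m_c)$, that is,
\[K_3=\alpha(K_1).\]

\step{The orbital equivalence.}
By \eqref{e.quotient}, $\alpha$ descends to an isomorphism $G_1\to G_3$, and $H$ descends to an equivariant homeomorphism $\cP_1^*\to\cP_3^*$ that preserves each foliation.

For $i=1,3$, the surface $\cP_i^*$ is the complement of the countable compact set $\Gamma_i\cup\{\infty\}$ in the sphere $\cP_i\cup\{\infty\}$. This sphere is therefore its end compactification, and our homeomorphism extends to an equivariant homeomorphism of the two spheres. The stabilizers of points of $\cP_i$ are cyclic and $G_i$ is not, so $\infty$ is the only point fixed by all of $G_i$. The extension thus sends $\infty$ to $\infty$, and restricts to an equivariant homeomorphism $\cP_1\to\cP_3$.

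A leaf through a puncture is the union of the puncture and of the two half-leaves of the same foliation ending there. So the extended map still preserves each foliation. By Theorem \ref{t.barbot}, $\Phi_1$ is orbitally equivalent to $\Phi_3$. \qed

\begin{rema}
Transitivity was used only in Theorem \ref{t.surgery}, to know that $\Phi_3$ is an Anosov flow. The proof also identifies the surgeries: they are given by the classes $\alpha(m_c)$. If each of these is a meridian of $\Phi_2$, then $\Phi_1$ and $\Phi_2$ are orbitally equivalent. This is the condition tested by the \emph{cycles} that \cite{Ia1} adds to the geometric type in its last section, which we do not revisit here.
\end{rema}

\begin{thebibliography}{99}

\bibitem{AW} R. Adler and B. Weiss, \emph{Similarity of automorphisms of the torus}, Mem. Amer. Math. Soc. 98 (1970).

\bibitem{Barbot} T. Barbot, \emph{Caract\'erisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles}, Ergodic Theory Dynam. Systems 15 (1995), 247--270.

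\bibitem{BM} T. Barthelm\'e and K. Mann, \emph{Pseudo-Anosov flows: a plane approach}, arXiv:2509.15375.

\bibitem{BI} F. B\'eguin and I. Iakovoglou, \emph{From Markovian actions to Anosov flows}, arXiv:2607.25604.

\bibitem{BL} C. Bonatti and R. Langevin, \emph{Diff\'eomorphismes de Smale des surfaces}, Ast\'erisque 250 (1998).

\bibitem{Cruz} I. Cruz Diaz, \emph{A classification of pseudo-Anosov homeomorphisms I: the geometric type is a complete conjugacy invariant}, arXiv:2511.19774.

\bibitem{Fenley} S. Fenley, \emph{Anosov flows in 3-manifolds}, Ann. of Math. 139 (1994), 79--115.

\bibitem{Fried} D. Fried, \emph{Transitive Anosov flows and pseudo-Anosov maps}, Topology 22 (1983), 299--303.

\bibitem{Goodman} S. Goodman, \emph{Dehn surgery on Anosov flows}, in Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983, 300--307.

\bibitem{Ia1} I. Iakovoglou, \emph{A new combinatorial invariant characterizing Anosov flows on 3-manifolds}, J. London Math. Soc. 113 (2026). We refer to the version arXiv:2212.13177.

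\bibitem{Ia2} I. Iakovoglou, \emph{Markovian families for pseudo-Anosov flows}, arXiv:2509.19530.

\bibitem{Ratner} M. Ratner, \emph{Markov partitions for Anosov flows on $n$-dimensional manifolds}, Israel J. Math. 15 (1973), 92--114.

\bibitem{Shannon} M. Shannon, \emph{Dehn surgeries and smooth structures on 3-dimensional transitive Anosov flows}, PhD thesis, Universit\'e de Bourgogne, 2020.

\bibitem{Thurston} W. Thurston, \emph{Three-dimensional geometry and topology}, Vol. 1, Princeton University Press, 1997.

\end{thebibliography}

\end{document}
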